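\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{nota}[teo]{Remark}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ob}{\bar\omega}

\title{A Continuum of Rational 9-Periodic Sequences\\ for the Lyness Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gasull, Ma\~nosa and Xarles proved that the Lyness recurrence
$x_{n+2}=(a+x_{n+1})/x_n$ has positive rational solutions of period 9 for
infinitely many $a$. Their values of $a$ come from an elliptic curve, so their
number grows like a power of the logarithm of the height. We construct a family
of rational 9-periodic sequences, of mixed signs, depending on a free rational
parameter. It gives $\gg H^{1/2}$ values of $a$ of height at most $H$ in every
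real interval. It also gives an elliptic curve over $\Q(z)$ with torsion
$\Z/9\Z$ and positive rank, apparently the first one. For positive solutions,
their theorem leaves a gap next to the critical value $a_*$. We close this gap
over the cubic field $\Q(a_*)$; over $\Q$ it remains open. Finally, we find a
dense set of rational values of $a$ with no positive rational 9-periodic
solution.
\end{abstract}

\noindent{\sl 2020 Mathematics Subject Classification:} \texttt{39A20, 39A23, 11G05, 14J27.}

\noindent{\sl Keywords:} Lyness recurrence, rational periodic points, elliptic
curves with prescribed torsion, generic rank, Hilbert symbol.

\section{Introduction and main results}

We study the solutions of prime period 9 of the Lyness recurrence
\begin{equation}\label{lyness}
x_{n+2}=\frac{a+x_{n+1}}{x_n}.
\end{equation}
Throughout, ``9-periodic'' refers to the prime period, and all the terms of a
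solution are nonzero. The relevant invariant curve is
\begin{equation}\label{Ca}
C_a:\ (x+1)(y+1)(x+y+a)=hxy,\qquad h=\frac{(a-1)(a^2-a+1)}{a}.
\end{equation}
Set $c(a)=a^3-6a^2+3a+1$ and let $a_*\simeq5.41147413$ be its largest root. We
use the following facts from Bastien \& Rogalski \cite{BR} and Zeeman \cite{Z},
which are collected in \cite[Secs.~1 and 2.1]{GMX}.
\begin{itemize}
\item When $C_a$ is smooth and ${\cal O}=[1:-1:0]$ is its origin, the map
$(x,y)\mapsto(y,(a+y)/x)$ acts on it as the translation by $Q=[1:0:0]$, and $Q$
has order 9.
\item If $a>0$ and \eqref{lyness} has a positive 9-periodic solution, then
$a>a_*$ and all the points $(x_n,x_{n+1})$ lie on $C_a$.
\end{itemize}

For a field $K\subset\R$, let ${\cal A}(K)$ be the set of $a\in K$ for which
\eqref{lyness} has a 9-periodic solution in $K$. Let ${\cal A}^+(K)$ be the set
of positive $a\in K$ for which it has a positive one. Zeeman conjectured that
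${\cal A}^+(\Q)$ is empty. Gasull, Ma\~nosa and Xarles \cite[Thm.~2]{GMX}
disproved this, showing that the closure of ${\cal A}^+(\Q)$ contains
$[a_1,\infty)$, where $a_1\simeq5.41147624$. For some values in the gap
$(a_*,a_1)$ they obtained rational solutions, of unspecified signs, under the
Parity Conjecture.

A rational 9-periodic solution amounts to a point of infinite order on an
elliptic curve with torsion $\Z/9\Z$. Infinite families of such curves were also
found by Atkin \& Morain \cite{AM}, Kulesz \cite{K} and Rabarison \cite{R}. Like
the family in \cite{GMX}, they are parametrized by elliptic curves. A base curve
of rank $\rho$ yields $O((\log H)^{\rho/2})$ values of $a$ of height at most $H$,
and in \cite{GMX} one has $\rho=3$. Here the height of a reduced fraction $m/n$ is
$\max(|m|,|n|)$. For periods 7 and 8 there are continua, that is, families with a
free rational parameter \cite[Table~1]{GMX}. Our main result gives one for
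period~9.

\begin{teo}\label{main}
For $z\in\Q\setminus\{0,1\}$ set
\[
a=a(z)=-\frac{z(z^3-2z^2+2z-2)}{2z^3-4z^2+4z-1},\qquad
r=-\frac{z^3-2z^2-z+1}{3z(z-1)},
\]
and $R=r^2+1$, $D=2r^3-2r^2+2r-1$.
\begin{enumerate}
\item[(i)] The solution of \eqref{lyness} with initial conditions
\[
x_0=\frac{(a-1)D(R-a)}{R\,\bigl(aD-(a-1)R^2\bigr)},\qquad
x_1=\frac{(a-1)D(R+aD)}{R\,\bigl(aD-(a-1)R^2\bigr)}
\]
is well defined and 9-periodic.
\item[(ii)] The point $(x_0,x_1)$ has infinite order on $C_a$, and \eqref{lyness}
has infinitely many rational 9-periodic solutions for this value of $a$.
\item[(iii)] For every nonempty open interval $I\subset\R$ there is $\kappa_I>0$
such that, for all large $H$, the set ${\cal A}(\Q)\cap I$ has at least
$\kappa_IH^{1/2}$ elements of height at most $H$.
\end{enumerate}
\end{teo}

For instance, $z=2$ gives $a=-4/7$ and the cycle
\[
\frac{156}{185},\ \frac{28}{37},\ \frac{20}{91},\ -\frac{296}{637},\
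-\frac{33}{7},\ \frac{91}{8},\ -\frac{55}{24},\ -\frac{37}{147},\ \frac{88}{245}.
\]
Item (iii) replaces a power of $\log H$ by a power of $H$. It is unconditional
and applies in particular to $I=(a_*,a_1)$. In terms of elliptic curves we obtain
the following.

\begin{corol}\label{rank}
With $r,R,D\in\Q(z)$ as above, the elliptic curve
\[
Y^2+\frac{3r^4-8r^3+6r^2-6r+1}{2r^3-2r^2+2r-1}\,XY+Y=X^3
\]
over $\Q(z)$ has nonconstant $j$-invariant and torsion group $\Z/9\Z$. Its point
$(D/R^2,D/R^3)$ has infinite order.
\end{corol}

As far as we know, no curve over $\Q(z)$ with this torsion and positive rank had
been found. The corresponding lower bound is $0$ in the last version of Dujella's
table \cite{D} known to us, and the recent advances \cite{DP1,DP2} concern other
torsion groups.

The sequences of Theorem~\ref{main} are never positive, see Remark~\ref{signs}.
Thus it strengthens the number and the distribution of the parameters in
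\cite[Thm.~2]{GMX} at the price of the sign condition. Our other two results keep
that condition. The first one removes the gap as soon as $a_*$ belongs to the
ground field.

\begin{teo}\label{gap}
If a field $K\subset\R$ contains $a_*$, then the closure of ${\cal A}^+(K)$ is
exactly $[a_*,\infty)$. In particular this holds for the cubic field $\Q(a_*)$.
\end{teo}

We have not been able to decide whether ${\cal A}^+(\Q)$ meets $(a_*,a_1)$. We do
show that positivity is a real arithmetic restriction. In \cite{GMX} it is proved
that $6,8,9\notin{\cal A}^+(\Q)$, and we give infinitely many such values.

\begin{teo}\label{none}
Let $a=(m/n)^2$, where $m,n$ are coprime positive integers, $8\mid m$, and all
the prime factors of $n$ are congruent to $1$ modulo $4$. Then
$a\notin{\cal A}^+(\Q)$. Hence $\Q\setminus{\cal A}^+(\Q)$ is dense in
$[a_*,\infty)$ and contains all the integers $64j^2$, $j\ge1$.
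\end{teo}

Section~\ref{prelim} describes the 9-periodic solutions by means of a symmetric
cubic. Theorem~\ref{main} and its corollary are proved in Section~\ref{smain},
Theorem~\ref{gap} in Section~\ref{sgap}, and Theorem~\ref{none} in
Section~\ref{snone}.

\section{Preliminary results}\label{prelim}

\subsection{A symmetric model for the 9-periodic solutions}

Consider the cubic
\[
E_\lambda:\quad u+v+w=\lambda,\qquad uvw=1 .
\]
This is a classical model, closely related to the equation $x/y+y/z+z/x=\lambda$
studied by Bremner \& Guy \cite{BG}. The projective change $(X,Y)=(-1/u,v/u)$
turns it into
\begin{equation}\label{weier}
Y^2+\lambda XY+Y=X^3 .
\end{equation}
It is smooth when $\lambda^3\ne27$, with
$j=\lambda^3(\lambda^3-24)^3/(\lambda^3-27)$. Its origin is the point at infinity
in the direction $(0,1,-1)$. Define
\[
\Lambda(a)=\frac{a^3-3a^2+1}{a(a-1)}=3+\frac{c(a)}{a(a-1)},\qquad
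T_a=\Bigl(a-1,\ \frac a{1-a},\ -\frac1a\Bigr).
\]
Then $T_a\in E_{\Lambda(a)}$. In this subsection $K\subset\R$ is a field,
$a\in K$ satisfies $a(a-1)c(a)\neq0$, and $\lambda=\Lambda(a)$. In particular
$\lambda^3\ne27$. Put
\[
g(p,q)=\frac{(a-1)(aq+1)}{(a-1)p+a},\qquad k(q)=\frac{a(a-1-q)}{aq+1}.
\]

\begin{lem}\label{orbit}
Let $(u,v,w)\in K^3$ be a point of $E_\lambda$ which is not a permutation of
$T_a$. Then
\[
g(u,v),\ g(u,w),\ k(v),\ g(w,u),\ g(w,v),\ k(u),\ g(v,w),\ g(v,u),\ k(w)
\]
are the terms $x_0,\dots,x_8$ of a 9-periodic solution of \eqref{lyness}. If
$a>1$ and $u,v,w>0$, this solution is positive.
\end{lem}

\begin{proof}
One coordinate of a point of $E_\lambda$ determines the sum and the product of
the other two. So none of $u,v,w$ is an entry of $T_a$, and the nine terms are
finite and nonzero. We claim that, for every ordering $(p,q,s)$ of $u,v,w$,
\begin{equation}\label{AB}
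g(p,q)\,k(q)=a+g(p,s),\qquad g(p,s)\,g(s,p)=a+k(q).
\end{equation}
After multiplying by $(a-1)p+a$, the first equality reads
$a(a-1)(p+q+s)=a^3-3a^2+1$, which holds. Since $a+k(q)=a((a-1)q+a)/(aq+1)$, the
second one says that
\[
(a-1)^2\prod_{t=u,v,w}(at+1)-a\prod_{t=u,v,w}\bigl((a-1)t+a\bigr)=0 .
\]
When we expand, the terms in $uv+vw+wu$ cancel. What remains is
$(a^2-a+1)\bigl(a^3-3a^2+1-a(a-1)\lambda\bigr)$, which is zero.

The equalities \eqref{AB} give $x_{n-1}x_{n+1}=a+x_n$ for $n=1,2,3$. Shifting the
indices by 3 modulo 9 is the substitution $(u,v,w)\mapsto(w,u,v)$, so the
relation holds for all $n$. If the prime period were 1 or 3, we would have
$k(u)=k(v)=k(w)$. As $k$ is a M\"obius map of determinant $-a(a^2-a+1)\ne0$, this
would force $u=v=w$ and $\lambda^3=27$. Finally, if $a>1$ and $u,v,w>0$, then
$x_0,x_1>0$, and \eqref{lyness} preserves positivity.
\end{proof}

\begin{lem}\label{iso}
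The map $(u,v,w)\mapsto(x,y)=(g(u,v),g(u,w))$ extends to an isomorphism of
elliptic curves $E_\lambda\to C_a$ over $K$.
\end{lem}

\begin{proof}
Write $\Delta=(a-1)u+a$. On the plane $u+v+w=\lambda$ we have
\[
x+y+a=\frac{ah}{\Delta},\qquad 1+x+y=\frac{(a-1)^2(a-1-u)}{\Delta}.
\]
The map is projective. It is invertible, because the first formula recovers $u$
and then $x$ recovers $v$. The equation of $C_a$ is
$(h-x-y-a)\,xy=(1+x+y)(x+y+a)$, and by the first formula it becomes
\begin{equation}\label{uxy}
(a-1)\,u\,xy=a(1+x+y).
\end{equation}
By the second formula, this is equivalent to
$(a-1)u(av+1)(aw+1)=a(a-1-u)\Delta$. On $E_\lambda$ both sides are equal to
$a\bigl(a(a-1)+(a^2-3a+1)u-(a-1)u^2\bigr)$. Hence the smooth cubic $E_\lambda$ is
mapped onto the cubic $C_a$, and its origin goes to $[1:-1:0]$.
\end{proof}

\subsection{Recovering $a$ from $\lambda$}

The equation $\Lambda(a)=\lambda$ is one of Shanks' simplest cubics \cite{Sh}. We
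use its standard Kummer description. Let $\omega=e^{2\pi i/3}$. For every real
$t$,
\begin{equation}\label{cube}
(t+\ob)^3=(t^3-3t^2+1)-3\omega\,t(t-1).
\end{equation}
For $t\neq0,1$ the right-hand side is $t(t-1)\bigl(\Lambda(t)-3\omega\bigr)$.

\begin{lem}\label{kummer}
Let $\lambda,a\in\R$. If $\lambda-3\omega$ is a real multiple of $(a+\ob)^3$, then
$a\ne0,1$ and $\lambda=\Lambda(a)$.
\end{lem}

\begin{proof}
The number $\lambda-3\omega$ is not real, so $a\ne0,1$ by \eqref{cube}. Then
$\lambda-3\omega$ is a real multiple of $\Lambda(a)-3\omega$. Comparing imaginary
parts, the factor is~1.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}

In view of Lemma~\ref{kummer}, we want a rational curve in the torus $uvw=1$
along which $u+v+w-3\omega$ is a cube, up to a real factor. We first give a curve
on which it is a cube times a linear factor. A change of parameter then turns
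that factor into a cube too.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) None of the cubics $2r^3-2r^2+2r-1$, $2z^3-4z^2+4z-1$ and $c(a)$ has a
rational root. So $a(z)$ is defined, $D\ne0$ and $c(a)\ne0$. Take
\begin{equation}\label{curve}
(u,v,w)=\Bigl(-\frac{R^2}{D},\ -\frac1R,\ \frac DR\Bigr).
\end{equation}
Clearly $uvw=1$. From $D=2(r-1)R+1$ we get $v+w=2(r-1)$, and so
\[
\lambda:=u+v+w=\frac ND,\qquad N=2(r-1)D-R^2=3r^4-8r^3+6r^2-6r+1 .
\]
The key identity is
\begin{equation}\label{key}
N-3\omega D=(r+\ob)^3\,(3r+1+3\omega).
\end{equation}
To check it, write $(r+\ob)^3=A-3\omega B$ with $A=r^3-3r^2+1$ and $B=r(r-1)$.
Since $\omega^2=-1-\omega$, the right-hand side of \eqref{key} is
\[
\bigl((3r+1)A+9B\bigr)-3\omega\bigl((3r-2)B-A\bigr),
\]
and the two brackets are $N$ and $D$.

The definition of $r$ says that $3r+1=-\Lambda(z)$. Hence, by \eqref{cube},
\[
3r+1+3\omega=-\frac{(z+\ob)^3}{z(z-1)} .
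\]
Therefore $\lambda-3\omega$ is a real multiple of the cube of
\[
(r+\ob)(z+\ob)=(rz-1)+\ob\,(r+z-1).
\]
Moreover
\[
rz-1=-\frac{z^3-2z^2+2z-2}{3(z-1)},\qquad
r+z-1=\frac{2z^3-4z^2+4z-1}{3z(z-1)},
\]
so that $(r+\ob)(z+\ob)=(r+z-1)(a+\ob)$ with $a=a(z)$. By Lemma~\ref{kummer},
$a\ne0,1$ and $\lambda=\Lambda(a)$.

Next we show that \eqref{curve} is not a permutation of $T_a$. If $p,q$ are
cyclically consecutive entries of $T_a$, then $1+p+pq=0$. So for a permutation of
$T_a$ one of $1+u+uv$ and $1+v+uv$ vanishes. For the point \eqref{curve} we have
\[
1+u+uv=-\frac{(r^2-r+1)^2}{D},\qquad
1+v+uv=\frac{(r^2-r+1)(2r^3+r^2+r+1)}{RD},
\]
and neither numerator has a rational root. Thus Lemma~\ref{orbit} applies. Its
terms $g(u,v)$ and $g(u,w)$ are the values $x_0$ and $x_1$ of the statement.

(ii) By Lemma~\ref{iso}, $P=(x_0,x_1)$ lies on the elliptic curve $C_a$. The coset
$P+\langle Q\rangle$ consists of the affine points $(x_n,x_{n+1})$. So it does not
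contain ${\cal O}$, and $P\notin\langle Q\rangle$. By Mazur's theorem \cite{M}, an
elliptic curve over $\Q$ with a rational point of order 9 has torsion group
exactly $\Z/9\Z$. Hence $P$ has infinite order. It follows that $E_\lambda(\Q)$ is
infinite. By Lemmas~\ref{orbit} and~\ref{iso}, all but nine of its points give
9-periodic solutions, with distinct initial conditions.

(iii) The denominator of $a(z)$ is increasing, and its only real root $z_0$ lies
in $(0,1/2)$. The numerator $-z(z^3-2z^2+2z-2)$ is positive on $(0,1)$. Thus
$a(z)\to+\infty$ as $z\to z_0^+$, while $a(z)\to-\infty$ as $z\to+\infty$. So $a$
maps $(z_0,\infty)$ onto $\R$, and there is an open interval $J$, not containing
$0$ or $1$, with $a(J)\subset I$.

The interval $J$ contains $\gg M^2$ rational numbers of height at most $M$. Their
images have height at most $11M^4$, and each image has at most four preimages.
Taking $M=(H/11)^{1/4}$ ends the proof.
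\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
The curve is \eqref{weier} with $\lambda=N/D$, and the point is the image of
\eqref{curve}. Since $\lambda$ is a nonconstant function of $z$, so is $j$. Embed
$\Q(z)$ in $\R$ by sending $z$ to a transcendental number. The computation above
gives $\lambda=\Lambda(a(z))$, so by Lemma~\ref{iso} the curve has a point of
order 9 over $\Q(z)$.

The curve has good reduction at $z=2$, so its torsion injects into that of this
fibre, which is $\Z/9\Z$. The given point has infinite order because its
specialization does, by Theorem~\ref{main}(ii).
\end{proof}

\begin{nota}\label{signs}
{\rm (i) Suppose that a solution given by Lemma~\ref{orbit} is positive, with
$a>0$. Then $a>a_*>1$. Applying \eqref{uxy} to $(x_0,x_1)$, $(x_3,x_4)$ and
$(x_6,x_7)$ gives $u,w,v>0$. Since $v<0$ in \eqref{curve}, the solutions of
Theorem~\ref{main} are not positive. For $a\le0$ and a positive solution, the
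largest term $x_n$ would need $x_{n-1}x_{n+1}=a+x_n$; we do not consider this
range, which lies outside the definition of ${\cal A}^+$.

(ii) The curves $E_\lambda$ form one of Beauville's rational elliptic surfaces
\cite{B}. The surface swept out by the $C_a$ is its cyclic triple cover branched
over $\lambda=3\omega$ and $\lambda=3\ob$. The curve \eqref{curve} has degree 4
over the $\lambda$-line, and by \eqref{key} it meets each of these two fibres
with multiplicities $3$ and $1$. Its triple cover therefore has only two branch
points, which explains why it is rational.}
\end{nota}

\section{Proof of Theorem~\ref{gap}}\label{sgap}

As in \cite{GMX}, we get density from a point of infinite order on an auxiliary
elliptic curve. The new feature is that our curve passes through the point
$u=v=w=1$, to which the positive oval shrinks when $a\to a_*$. It was obtained
with the help of the involution $\lambda\mapsto3+27/(\lambda-3)$, which is the
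classical Fricke involution of level 9.

\begin{proof}[Proof of Theorem~\ref{gap}]
We already know that ${\cal A}^+(K)\subset(a_*,\infty)$. Consider the elliptic
curve
\[
{\cal G}:\quad y^2=3G(t),\qquad G(t)=t^3-3t^2-6t+7 ,
\]
and its point $(t,y)=(5,9)$. In the coordinates $(X,Y)=(3t-3,3y)$ these become
$Y^2=X^3-81X-27$ and $(12,27)$. The double of this point has $X=73/4$, so the
point has infinite order by the Nagell--Lutz theorem.

The roots of $G$ lie in $(-2,0)$, $(0,1)$ and $(1,5)$. Hence the point belongs to
the identity component of ${\cal G}(\R)$, which is a circle group, and its
multiples are dense there. Since $a_*>5$, the $t$-coordinates of the points of
${\cal G}(\Q)$ are dense in $(a_*,\infty)$.

Take $(t,y)\in{\cal G}(\Q)$ with $t>a_*$, and set
\[
U=t+1+\frac{3(t^2-t+1)}y,\qquad V=t+1-\frac{3(t^2-t+1)}y,\qquad W=t-2 .
\]
Then $U+V=2(t+1)$ and
\[
UV=\frac{(t+1)^2G(t)-3(t^2-t+1)^2}{G(t)}=\frac{c(t)\,(t^2+2t+4)}{G(t)}>0 .
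\]
So $U,V,W$ are positive rational numbers, and so are the coordinates of
\[
(u,v,w)=\frac1{UVW}\,(U^3,V^3,W^3).
\]
Their product is 1. Using $(U+V)^3+W^3=9t(t^2+2t+4)$, their sum is
\begin{align*}
\lambda&=\frac{(U+V)^3+W^3}{UVW}-\frac{3(U+V)}W
=\frac{9tG(t)}{(t-2)c(t)}-\frac{6(t+1)}{t-2}\\
&=3+\frac{27t(t-1)}{c(t)}=3+\frac{27}{\Lambda(t)-3}.
\end{align*}
Since $\Lambda(a_*)=3$ and $(1-\omega)(1-\ob)=3$, it follows that
\[
\lambda-3\omega=
\frac{\bigl(\Lambda(a_*)-3\omega\bigr)\bigl(\Lambda(t)-3\ob\bigr)}{\Lambda(t)-3}.
\]
By \eqref{cube} and its complex conjugate, this is a real multiple of the cube of
\[
(a_*+\ob)(t+\omega)=(t-a_*)(a+\ob),\qquad\text{where}\quad
a=a_*+\frac{a_*^2-a_*+1}{t-a_*}\in K .
\]
Lemma~\ref{kummer} gives $\lambda=\Lambda(a)$. As $a>a_*$, the triple $T_a$ has
negative entries, so $(u,v,w)$ is not a permutation of it. By Lemma~\ref{orbit},
$a\in{\cal A}^+(K)$. The map $t\mapsto a$ is a homeomorphism of $(a_*,\infty)$
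onto itself, so the values obtained are dense in this interval.
\end{proof}

\section{Parameters without positive solutions}\label{snone}

The argument below is an obstruction of Brauer--Manin type. Quadratic reciprocity
was used in a similar way by Bremner \& Macleod \cite{BM} to exclude positive
points on another family of cubics. We write $(\cdot,\cdot)_p$ for the Hilbert
symbol and use its standard properties \cite[Ch.~III]{Se}.

\begin{proof}[Proof of Theorem~\ref{none}]
Suppose that $(x_j)$ is a positive rational 9-periodic solution. Any two
consecutive terms $x,y$, in either order, satisfy \eqref{Ca}. The sum of
$x_{j-1}x_{j+1}$ and $-x_j$ is the nonzero square $a$, so
$(x_{j-1}x_{j+1},-x_j)_p=1$ at every place. Therefore
\[
\beta_p=(-x_j,-x_{j+1})_p
\]
does not depend on $j$. By positivity, $\beta_\infty=-1$. We will show that
$\beta_p=1$ for every prime $p$, which contradicts the product formula.

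It is enough to find consecutive terms $x,y$ such that one of $-x$, $-y$, $-xy$,
$-x-y$ is a nonzero square in $\Q_p$. For odd $p$ it is also enough that both be
units. Let $\nu$ be the $p$-adic valuation. We will use repeatedly that
\begin{equation}\label{val}
\nu(x_{j-1})+\nu(x_{j+1})=\nu(a+x_j).
\end{equation}
We will also use that, if $\nu(x)<0$ and $\nu(y)<0$, then \eqref{Ca} can be
written as
\begin{equation}\label{neg}
x+y+a=h\,(1+1/x)^{-1}(1+1/y)^{-1},
\end{equation}
where the last two factors are units.

\smallskip\noindent{\it Case 1: $p\nmid mn$.} Here $p$ is odd, $\nu(a)=0$ and
$\nu(h)\ge0$. If some term $x$ has $\nu(x)>0$, then by \eqref{val} it has a
neighbour $y$ with $\nu(y)\ge0$. Reducing \eqref{Ca} modulo $p$ gives
$(y+1)(y+a)\equiv0$, so $-y$ is a square.

Otherwise all the valuations are at most 0. If all the terms are units we are
done. If not, take $x$ with $\nu(x)<0$ and a neighbour $y$. When $\nu(y)=0$,
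equation \eqref{Ca} gives $\nu(y+1)=\nu(h)-\nu(x)>0$, so $-y$ is a square. When
$\nu(y)<0$, equation \eqref{neg} gives $\nu(x+y)\ge0$. Then $y/x\equiv-1$
modulo~$p$, and $-xy$ is a square.

\smallskip\noindent{\it Case 2: $p\mid m$.} Write $\nu(a)=2e$. We have $e\ge1$,
and $e\ge3$ if $p=2$. So the group ${\cal U}=1+p^e\Z_p$ consists of squares.
Moreover $-h\in a^{-1}{\cal U}$. Let $x$ be a term of minimal valuation $\mu$.

Suppose that $\mu<0$. By \eqref{val}, $x$ has a neighbour $y$ with
$\nu(y)\le\mu/2$. By \eqref{neg}, $-2e=\nu(x+y+a)\ge\mu$. So both $\nu(x)$ and
$\nu(y)$ are at most $-e$. Using \eqref{neg} again, $-x-y\in a^{-1}{\cal U}$ is a
square.

Suppose that $\mu\ge0$. Then \eqref{Ca} shows that the product of two consecutive
terms has valuation at least $2e$. If $\mu<2e$, then \eqref{val} gives
$2\mu\le\mu$. This forces $x$ and its neighbours to be units, a contradiction.
Hence $\mu\ge2e$, and \eqref{val} gives $\nu(a+x)\ge4e$. So $-x\in a\,{\cal U}$ is
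a square.

\smallskip\noindent{\it Case 3: $p\mid n$.} Here $p\equiv1\pmod4$, $\nu(a)<0$ and
$h\in a^2(1+p\Z_p)$. We claim that some term has valuation less than $\nu(a)$.
Assume the contrary. If two consecutive terms had valuations at most 0, then
\eqref{Ca} would give $\nu(h)\ge\nu(x+y+a)\ge\nu(a)$, which is false. So among any
two consecutive terms, one has positive valuation. As the period is odd, there
are consecutive terms $x_{j-1},x_j$ which both have positive valuation. Then
\eqref{val} gives $\nu(x_{j+1})<\nu(a)$, a contradiction.

Take a term $x$ with $\nu(x)<\nu(a)$. By \eqref{val} it has a neighbour $y$ with
$\nu(y)<0$. By \eqref{neg}, $x+y\in a^2(1+p\Z_p)$ is a square. Since $-1$ is a
square in $\Q_p$, so is $-x-y$.

\smallskip
This proves that $a\notin{\cal A}^+(\Q)$. The numbers $(8j/5^i)^2$, with $j\ge1$
and $i\ge0$, satisfy the hypotheses and are dense in $(0,\infty)$.
\end{proof}

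\end{document}
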